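\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\In}{\operatorname{in}}

\begin{document}
\title{Rigidity of invariant Poisson thinnings and markings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random thinnings and markings of a Poisson process that are invariant under an ergodic action preserving an infinite measure. Meyerovitch proved that a conservative ergodic transformation admits no deterministic equivariant Poisson thinning. We show that every invariant marking for such a transformation is a mixture of independent markings. Hence coin tossing is the only invariant way to thin one Poisson process to another, and there is no equivariant thickening. These conclusions were known when all Cartesian powers are ergodic. For actions of amenable groups, we prove that coin tossing is the only invariant Poisson thinning if and only if there is no $\sigma$-finite locally compact isometric factor. For nilpotent groups, the same condition characterizes both ergodicity of the Poisson product and rigidity of markings. Examples show that neither assumption on the group can be dropped.
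\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\mathcal B,\mu)$ be a standard nonatomic $\sigma$-finite measure space with $\mu(X)=\infty$, and let $\omega$ be a Poisson process of intensity $\mu$. A transformation $T$ that preserves $\mu$ also preserves the law $\mu^*$ of $\omega$. We ask which of the following operations can be performed compatibly with $T$, possibly using extra randomness.

\begin{itemize}
\item \emph{Thinning and thickening.} An \emph{invariant Poisson thinning} is a pair $\eta\subset\omega$ of Poisson processes, of intensities $\theta\mu$ and $\mu$ with $0<\theta<1$, whose joint law is invariant. It is \emph{independent} if, given $\omega$, the points are retained independently with probability $\theta$. An \emph{equivariant} Poisson thinning is one in which $\eta$ is a function of $\omega$. An equivariant Poisson \emph{thickening} is one in which $\omega$ is a function of $\eta$.
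\item \emph{Marking.} A \emph{marking} attaches to each point of $\omega$ a random mark in a standard Borel space $M$. It is \emph{invariant} if its law is preserved when $T$ moves the points together with their marks. It is a \emph{Cox marking} if there is a random probability kernel $(p_x)_{x\in X}$ from $X$ to $M$, independent of $\omega$, such that given $p$ and $\omega$ the marks are independent and the mark of $x$ has law $p_x$.
\item \emph{Allocation and matching.} An allocation divides $X$ among the points of $\omega$. A matching pairs the points of $\omega$ with those of an independent copy.
\end{itemize}

For the isometries of $\R^d$ there are deterministic equivariant Poisson thinnings \cite{Ba,HLS}, allocations \cite{HHP} and matchings \cite{HPPS}. Meyerovitch \cite{Mey} proved that none of the three exists when $T$ is conservative and ergodic. He deduced this from the ergodicity of the \emph{Poisson product} $T\times T_*$ on $(X\times X^*,\mu\times\mu^*)$, where $T_*$ is the induced map on the space $X^*$ of configurations. His theorem does not cover rules that use extra randomness. Our first result describes all such rules for thinning and marking.

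\begin{theorem}\label{thm:Z}
Let $T$ be a conservative ergodic measure preserving transformation of $(X,\mathcal B,\mu)$, not necessarily invertible. Then every invariant marking is a Cox marking. Moreover:
\begin{enumerate}
\item[(i)] Every invariant Poisson thinning is independent. In particular, there is no equivariant Poisson thinning or thickening.
\item[(ii)] Suppose that $T$ is invertible. Then every ergodic invariant marking consists of i.i.d.\ marks independent of $\omega$ if and only if $T$ has no $L^\infty$-eigenvalue other than $1$.
\end{enumerate}
\end{theorem}

Now let $T$ be a measure preserving action of a countable group $G$. As observed in \cite[Section 7]{Mey}, the results of that paper fail for conservative ergodic actions of $\Z^2$ on $\R$ by translations. We show that, for amenable groups, geometry of this kind is the only source of invariant Poisson thinnings other than coin tossing.

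An \emph{isometric factor} of $T$ is a measurable equivariant map from $X$ to a complete, separable, locally compact metric space on which $G$ acts by isometries, such that the image of $\mu$ is a Radon measure of full support. For abelian $G$, such a factor is an action by translations on a noncompact locally compact abelian group with Haar measure.

\begin{theorem}\label{thm:amen}
Let $T$ be an ergodic measure preserving action of a countable amenable group on $(X,\mathcal B,\mu)$. Every invariant Poisson thinning is independent if and only if $T$ has no isometric factor.
\end{theorem}

\begin{theorem}\label{thm:nil}
Let $T$ be an ergodic measure preserving action on $(X,\mathcal B,\mu)$ of a countable group $G$ that is locally nilpotent or locally finite. The following are equivalent:
\begin{enumerate}
\item[(a)] $T$ has no isometric factor.
\item[(b)] The Poisson product $T\times T_*$ is ergodic.
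\item[(c)] Every equivariant measurable map $\Psi:X^*\to X^*$ with $\Psi(\omega)\subset\omega$ almost surely keeps all points or almost surely deletes all points.
\item[(d)] Every invariant marking is a Cox marking.
\end{enumerate}
If $G$ is abelian, they are also equivalent to each of the following:
\begin{enumerate}
\item[(e)] There is no equivariant Poisson allocation.
\item[(f)] There is no invariant random Poisson matching.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:amen} fails for a free group, even when the Poisson product is ergodic. The implications (a)$\Rightarrow$(b) and (b)$\Rightarrow$(d) both fail for an amenable group. The equivalence of (b) and (c) holds for every countable group.

The closest earlier work is that of Janvresse, Roy and de la Rue \cite[Theorems 2.6 and 3.1, Remark 2.7]{JRR}. For invertible $T$ with \emph{all Cartesian powers ergodic}, they proved that ergodic invariant markings are i.i.d., and they obtained the conclusion of Theorem \ref{thm:Z}(i). Their proof uses the ergodic decomposition of the moment measures. Their hypothesis excludes basic examples: for the shift on trajectories of the lazy simple random walk on $\Z$, the Cartesian square is ergodic but the cube is dissipative. Theorem \ref{thm:Z} removes the hypothesis from (i) and replaces it in (ii) by a necessary and sufficient condition. Mellick \cite{Mel} gave a short proof of Meyerovitch's implication (b)$\Rightarrow$(c), and verified (b) for the actions underlying ideal Poisson--Voronoi tessellations. Evans \cite{Ev} ruled out equivariant Poisson thinning for noncompact linear groups, and Gurel-Gurevich and Peled \cite{GP} ruled out translation equivariant thickening on the line.

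Our main argument compares points by their occupation times along a F{\o}lner set. The marks of a sparse set of frequently returning points carry little information. If there is no isometric factor, this information is too small to register the presence of the points that return less often. We deduce that inserting such a point does not change the law of the other marks.

Section \ref{sec:prelim} contains background. Section \ref{sec:erg} characterizes ergodicity of Poisson products and introduces occupation times. Section \ref{sec:mark} contains the main estimate and the proof of Theorem \ref{thm:Z}. Theorem \ref{thm:amen} is proved in Section \ref{sec:thin}, and Theorem \ref{thm:nil} in Section \ref{sec:alloc}. The counterexamples are in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant kernels}
Unless stated otherwise, $T$ is an ergodic measure preserving action of a countable group $G$. We write $gx$ for $T_gx$ and let $G$ act diagonally on $X^k$. Identities between measurable functions hold almost everywhere.

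An \emph{invariant kernel} is a measurable function $\kappa:X^2\to[0,\infty)$ with $\kappa(gx,gz)=\kappa(x,z)$ for all $g\in G$. By ergodicity, its masses
\[
\Out(\kappa)=\int\kappa(x,z)\,d\mu(z),\qquad \In(\kappa)=\int\kappa(x,z)\,d\mu(x)
\]
are constants in $[0,\infty]$. We call $\kappa$ \emph{finite} if $0<\Out(\kappa)<\infty$.

\subsection{Poisson processes}
We use the following facts from \cite[Chapters 3--5 and 18]{LP}. Write $\omega^{(k)}$ for the set of ordered $k$-tuples of distinct points of $\omega$. The Mecke equation says that for $f\ge0$,
\[
\E\sum_{\bx\in\omega^{(k)}}f(\bx,\omega)=\int\E f(\bx,\omega\cup\{x_1,\dots,x_k\})\,d\mu^k(\bx).
\]
For bounded $H$ supported on a set of finite measure,
\begin{equation}\label{eq:laplace}
\log\E\exp\Big(\sum_{z\in\omega}H(z)-\int H\,d\mu\Big)=\int(e^H-1-H)\,d\mu .
\end{equation}
Put $D_zf(\omega)=f(\omega\cup\{z\})-f(\omega)$. For $f\in L^2(\mu^*)$,
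\begin{equation}\label{eq:fock}
\operatorname{Var}f=\sum_{n\ge1}\frac1{n!}\int(\E D_{z_1}\cdots D_{z_n}f)^2\,d\mu^n .
\end{equation}
Formula \eqref{eq:fock} implies the standard fact that the Poisson suspension of an action with no invariant set of finite positive measure is ergodic, and indeed weakly mixing. Finally, a point process whose counts have exponential moments is determined in law by its factorial moment measures.

\subsection{Cox markings}
A marking $\xi$ is a point process on $X\times M$. Its $k$th factorial moment measure has the form $d\mu^k(\bx)\,q_k(\bx;d\bm)$, where $q_k(\bx;\cdot)$ is a probability measure on $M^k$. The kernel $q_k$ is symmetric under simultaneous permutations of points and marks. If $\xi$ is invariant, then $q_k(g\bx;\cdot)=q_k(\bx;\cdot)$. We call $\xi$ \emph{consistent} if
\[
q_{k+1}(\bx,z;\,\cdot\times M)=q_k(\bx;\cdot)\qquad\text{for all }k\ge1 .
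\]
We regard a thinning as a marking by $\{0,1\}$, with mark $1$ on the retained points.

\begin{lemma}\label{lem:cox}
A marking is Cox if and only if it is consistent. In that case its law determines the law of $p$, with kernels identified modulo $\mu$. A Poisson thinning that is Cox is independent.
\end{lemma}

\begin{proof}
A Cox marking has $q_k(\bx;\cdot)=\E\,p_{x_1}\otimes\dots\otimes p_{x_k}$, so it is consistent. Conversely, let $\xi$ be consistent and let $\lambda\sim\mu$ be a probability measure. The measures $\lambda^kq_k$ are the marginals of an exchangeable sequence in $X\times M$. By de Finetti's theorem they equal $\E\,\Pi^{\otimes k}$ for a random probability measure $\Pi$, whose law is unique. The $X$-coordinates are i.i.d., so almost surely $\Pi$ has first marginal $\lambda$. Write $\Pi=d\lambda(x)\,p_x(dm)$. The Cox marking directed by $p$ has the same factorial moment measures as $\xi$, and hence the same law.

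For a Cox Poisson thinning, put $p(x)=p_x(\{1\})$. The first two factorial moment measures of $\eta$ give $\E p(x)=\theta$ and $\E p(x)p(y)=\theta^2$. Thus $\int_Bp\,d\mu$ has mean $\theta\mu(B)$ and variance zero whenever $\mu(B)<\infty$. It follows that $p\equiv\theta$.
\end{proof}

\subsection{F{\o}lner sequences}
A F{\o}lner sequence consists of finite nonempty sets $F_n\subset G$ with $|hF_n\triangle F_n|=o(|F_n|)$ for every $h\in G$. Put
\[
\partial_hF=\bigcup_{g\in F}\big(F\triangle Fg^{-1}hg\big).
\]
We call a F{\o}lner sequence \emph{normal} if also $|\partial_hF_n|=o(|F_n|)$ for every $h$. In an abelian group every F{\o}lner sequence is normal.

\begin{lemma}\label{lem:normal}
A countable group that is locally nilpotent or locally finite has a normal F{\o}lner sequence.
\end{lemma}

\begin{proof}
Given a finite set $K\subset G$ and $\delta>0$, we need a finite set $F$ with $|hF\triangle F|+|\partial_hF|<\delta|F|$ for all $h\in K$. We may assume that $K$ generates $G$. If $G$ is finite, take $F=G$.

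For nilpotent $G$, we use induction on the class. Let $C$ be the center, and choose $\bar F\subset G/C$ satisfying the inequality for the image of $K$. Let $F_0$ be a set of representatives of $\bar F$. Put $F=F_0E$, where $E$ runs along a F{\o}lner sequence of $C$.

The finite set $\{g^{-1}hg:g\in F\}$ does not depend on $E$. Each of the sets $F$, $hF$ and $Fg^{-1}hg$ meets a given coset of $C$ either in the empty set or in a translate of $E$, by an element that does not depend on $E$. Two such translates in the same coset differ by $o(|E|)$ elements. Hence
\[
|hF\triangle F|+|\partial_hF|\le\big(|\bar h\bar F\triangle\bar F|+|\partial_{\bar h}\bar F|+o(1)\big)|E| .
\]
Since $|F|=|\bar F||E|$, this proves the lemma.
\end{proof}

\section{Ergodicity of Poisson products}\label{sec:erg}

The first two propositions hold for every countable group. In the first, the necessity of the two conditions for ergodicity is due to Meyerovitch \cite[Propositions 4.1 and 5.1]{Mey}.

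\begin{prop}\label{prop:kernel}
Conditions \textup{(b)} and \textup{(c)} of Theorem \ref{thm:nil} are each equivalent to the nonexistence of a finite invariant kernel.
\end{prop}

\begin{proof}
Assume (b), and let $\Psi$ be as in (c). The set $\{(x,\omega):x\in\Psi(\omega\cup\{x\})\}$ is invariant, so it is null or conull. The Mecke equation gives (c).

Suppose that $\kappa$ is a finite invariant kernel. For small $\delta>0$, the sets $R_x=\{z:\kappa(x,z)>\delta\}$ have a common measure $v\in(0,\infty)$. Keep $x\in\omega$ when $R_x$ contains no other point of $\omega$. The retained points have intensity $e^{-v}\mu$, so (c) fails.

Finally, suppose that there is no finite invariant kernel. Let $f(x,\omega)$ be bounded and invariant, and put
\[
\kappa(x,z)=\sum_{n\ge1}\frac1{n!}\int\big(\E D_zD_{z_2}\cdots D_{z_n}f(x,\cdot)\big)^2\,d\mu^{n-1}(z_2,\dots,z_n).
\]
This kernel is invariant, and \eqref{eq:fock} gives $\Out(\kappa)=\operatorname{Var}f(x,\cdot)<\infty$. So $\kappa=0$, and $f$ depends only on $x$. As $T$ is ergodic, $f$ is constant.
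\end{proof}

\begin{prop}\label{prop:iso}
The action has an isometric factor if and only if there is a nonzero invariant kernel with both masses finite. If $G$ is abelian, every isometric factor is a noncompact locally compact abelian group with Haar measure, on which $G$ acts through a dense group of translations.
\end{prop}

\begin{proof}
Given an isometric factor, write $d(x,z)$ for the distance between the images of $x$ and $z$. By ergodicity,
\begin{equation}\label{eq:v}
v(\delta)=\mu\{z:d(x,z)<\delta\}
\end{equation}
is almost everywhere constant in $x$. It is positive, and it is finite for small $\delta$. The symmetric kernel $1_{\{d<\delta\}}$ is then as required.

Conversely, let $c=\Out(\kappa)$ and $\In(\kappa)$ be positive and finite. The map $\pi(x)=\kappa(x,\cdot)$ is equivariant for the isometric action of $G$ on $L^1(\mu)$. Let $\nu$ be the image of $\mu$, and let $Z$ be its support. Given $f\in Z$, choose $B$ of finite measure with $\int_Bf\,d\mu>2c/3$. If $\|\pi(x)-f\|_1<c/3$, then $\int_B\kappa(x,z)\,d\mu(z)>c/3$. The set of such $x$ therefore has measure at most $3\mu(B)\In(\kappa)/c$. Thus $\nu$ is locally finite.

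The distance from $\pi(x)$ to a given orbit in $Z$ is an invariant function, so it is constant. It takes arbitrarily small values on sets of positive measure, so it is zero. Hence every orbit is dense. Every ball of radius $\delta$ therefore contains a translate of one fixed ball of radius $\delta/2$, and so has measure bounded below. A ball of finite measure can contain only boundedly many disjoint balls of radius $\delta$. Small closed balls in $Z$ are consequently totally bounded, and hence compact. So $\pi$ is an isometric factor.

The argument for density of orbits applies to any isometric factor $Z$. If $G$ is abelian and $z_0\in Z$, then $Z$ is the completion of $G$ for the translation invariant pseudometric $d(gz_0,g'z_0)$. It is therefore an abelian group. The Radon measure $\nu$ is invariant under a dense group of translations, so it is a Haar measure. It is infinite, so $Z$ is not compact.
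\end{proof}

For the rest of this section let $G$ be amenable. We fix a F{\o}lner sequence $(F_n)$, chosen to be normal if possible. We also fix a function $\phi:X\to(0,1]$ with $\int\phi\,d\mu=1$, and put $\lambda=\phi\mu$. Define the occupation times and the averaging operators by
\[
V_n(x)=\sum_{g\in F_n}\phi(gx),\qquad \mathcal A_nf=\frac1{|F_n|}\sum_{g\in F_n}f\circ g^{-1}.
\]
Note that $\int V_n\,d\mu=|F_n|$. If functions $f_n$ on $X^k$ are uniformly bounded, the F{\o}lner property shows that every weak-$*$ limit point of $\mathcal A_nf_n$ is invariant. For $k\ge1$ put
\[
W_n^k=\mathcal A_nm_n^k,\qquad m_n^k(\bx,z)=\frac{\min\{V_n(x_1),\dots,V_n(x_k),V_n(z)\}}{V_n(z)} .
\]
After passing to a subsequence, $W_n^k$ converges weak-$*$ in $L^\infty(X^{k+1})$ to an invariant function $W^k$, for every $k$. Informally, $W^k(\bx,z)$ vanishes when $z$ returns much more often than one of the $x_i$.

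Part (i) of the next lemma is a mass transport inequality. Part (ii) adapts the standard argument for distributional limits of asymptotically invariant functions; see \cite{Zw}.

\begin{lemma}\label{lem:W}
\textup{(i)} Every invariant kernel satisfies $\In(\kappa W^1)\le\Out(\kappa)$. Hence, if there is no isometric factor and $\Out(\kappa)<\infty$, then $\kappa W^1=0$.

\textup{(ii)} If $(F_n)$ is normal, then $W^k$ is a constant, and $W^k\ge1/(k+1)$.
\end{lemma}

\begin{proof}
(i) By invariance of $\kappa$ and $\mu$,
\[
\int\kappa(x,z)W_n^1(x,z)\phi(z)\,d\mu^2=\frac1{|F_n|}\int\kappa(x,z)\min\{V_n(x),V_n(z)\}\,d\mu^2\le\Out(\kappa).
\]
Approximate $\kappa(x,z)\phi(z)$ from below by integrable functions and let $n\to\infty$. This gives the inequality. The second assertion follows from Proposition \ref{prop:iso}, since $\Out(\kappa W^1)\le\Out(\kappa)$.

(ii) Fix $h\in G$ and put
\[
\delta_n(x)=\frac1{|F_n|}\sum_{g\in F_n}\frac{|V_n(g^{-1}hx)-V_n(g^{-1}x)|}{V_n(g^{-1}x)} .
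\]
With $x=gy$, the numerator is at most $\sum_{g'\in\partial_hF_n}\phi(g'y)$. Since $\sum_{g\in F_n}\phi(gy)=V_n(y)$, we obtain
\[
\int\delta_n\,d\lambda\le|\partial_hF_n|/|F_n|\longrightarrow0 .
\]
Replacing one of the positive numbers $v_i$ by $v_i'$ changes $\min(v_0,\dots,v_k)/v_0$ by at most $|v_i-v_i'|/\max(v_i,v_i')$. So replacing one argument $x$ of $W_n^k$ by $hx$ changes its value by at most $\delta_n(x)$. Thus $W^k$ is invariant in each variable separately, and it is constant by ergodicity. The sum of $W_n^k$ over the $k+1$ cyclic permutations of its arguments is at least $1$, which gives the lower bound.
\end{proof}

\begin{corollary}\label{cor:abc}
If $G$ has a normal F{\o}lner sequence, then $\In(\kappa)\le2\Out(\kappa)$ for every invariant kernel, and conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{thm:nil} are equivalent.
\end{corollary}

\begin{proof}
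The inequality follows from Lemma \ref{lem:W}. Combine it with Propositions \ref{prop:kernel} and \ref{prop:iso}.
\end{proof}

\section{Rigidity of invariant markings}\label{sec:mark}

The following estimate is the main step. Its proof uses the usual bound on the expected maximum of finitely many random variables with exponential moments; see \cite[Section 2.5]{BLM}.

\begin{prop}\label{prop:main}
Suppose that $G$ is amenable and that $T$ has no isometric factor. Let $\xi$ be an invariant marking with a finite set $M$ of marks. For $k\ge1$ and $\bm\in M^k$, put
\[
\Delta(\bx,z)=q_{k+1}(\bx,z;\{\bm\}\times M)-q_k(\bx;\{\bm\}).
\]
Then $\Delta W^k=0$ almost everywhere.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$ and $R>0$, and write $F=F_n$ and $V=V_n$. For $j\ge0$ put
\[
u_j(x_1,\dots,x_j,z)=\frac1{V(z)}\sum_{g\in F}\phi(gz)\prod_{i=1}^j\phi(gx_i).
\]
Then $u_0=1$, and integrating $u_j$ in $x_j$ gives $u_{j-1}$. Also $u_j\le u_1(x_i,z)\le1$ for each $i\le j$.

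\medskip\noindent\emph{Step 1: use of the hypothesis.} Put
\[
f_n(x,z)=u_1(x,z)1_{\{\eps V(x)\le V(z)\}},\qquad \gamma_n(z)=\int f_n(x,z)^2\,d\mu(x).
\]
We have $\int f_n\,d\mu(x)\le1$ and $\int f_n\,d\mu(z)\le1/\eps$, and the same bounds hold for $\mathcal A_nf_n$. So every weak-$*$ limit point of $\mathcal A_nf_n$ is an invariant kernel with both masses finite. It is zero by Proposition \ref{prop:iso}. Therefore
\begin{equation}\label{eq:gamma}
\frac1{|F|}\int V\gamma_n\,d\mu=\int\mathcal A_nf_n\,d\lambda^2\longrightarrow0 .
\end{equation}

\medskip\noindent\emph{Step 2: a statistic that detects $\Delta$.} For $s>0$ let $X_s=\{V>s\}$. These sets have finite measure, and $\int_0^\infty\mu(X_s)\,ds=|F|$. Fix $s$ for the moment, and put
\[
\beta=\tfrac12\ \text{ on }X_{s/\eps},\qquad \beta=\tfrac\eps2\ \text{ on }X_s\setminus X_{s/\eps}.
\]
Assign each point $x\in\omega\cap X_s$ to $\omega'$ with probability $\beta(x)$, to $\omega''$ with probability $1/2$, and otherwise to neither. Given $\xi$, these choices are made independently. Then $\omega'$ and $\omega''$ are independent Poisson processes on $X_s$, of intensities $\beta\mu$ and $\mu/2$.

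Let $\Xi$ be the set of tuples in $(\omega')^{(k)}$ that carry the marks $\bm$. For $z\in X_s$ define
\[
H(z)=\sum_{\bx\in\Xi}\operatorname{sgn}\Delta(\bx,z)\,\frac{u_k(\bx,z)}{\beta(x_1)\cdots\beta(x_k)} .
\]
For a function $f$ on $X_s$, put $I(f)=\sum_{z\in\omega''}f(z)-\frac12\int_{X_s}f\,d\mu$. The definitions of $q_k$ and $q_{k+1}$ give
\begin{equation}\label{eq:signal}
\E I(H)=\frac12\int_{X_s^{k+1}}|\Delta|\,u_k\,d\mu^{k+1}.
\end{equation}
The set of $s>0$ for which $(\bx,z)\in X_s^{k+1}$ is an interval of length $V(z)m_n^k(\bx,z)$. Since $\Delta$ is invariant, the integral of \eqref{eq:signal} over $s$ equals
\begin{equation}\label{eq:signal2}
\frac{|F|}2\int|\Delta|\,W_n^k\,d\lambda^{k+1}.
\end{equation}

\medskip\noindent\emph{Step 3: truncation.} Whatever the marks are,
\[
|H(z)|\le b(z):=\sum_{\bx\in(\omega')^{(k)}}\frac{u_k(\bx,z)}{\beta(x_1)\cdots\beta(x_k)} .
\]
Expand $b(z)^2$, group the pairs of tuples by their number $j$ of common points, and apply the Mecke equation. This gives
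\[
\E b(z)^2\le\sum_{j=0}^k\binom kj^2j!\int_{X_s^j}\frac{u_j(x_1,\dots,x_j,z)^2}{\beta(x_1)\cdots\beta(x_j)}\,d\mu^j .
\]
The part of the $j$th integral on which all $x_i$ lie in $X_{s/\eps}$ is at most $2^j$. If $x_i\notin X_{s/\eps}$, then $\eps V(x_i)\le s<V(z)$, and so $u_j^2\le f_n(x_i,z)u_j$. The remaining part is therefore at most $j(2/\eps)^j\gamma_n(z)$. Hence
\[
\E b(z)^2\le C+C_\eps\gamma_n(z)\qquad(z\in X_s),
\]
where $C$ depends only on $k$, and $C_\eps$ only on $k$ and $\eps$.

Let $H^0=\max\{-R,\min\{H,R\}\}$. Then $|H-H^0|\le b^2/R$. The function $b$ depends only on $\omega'$, so it is independent of $\omega''$. It follows that
\begin{equation}\label{eq:tail}
\E|I(H-H^0)|\le\frac1R\int_{X_s}(C+C_\eps\gamma_n)\,d\mu .
\end{equation}
By \eqref{eq:gamma}, the integral of the right side over $s$ is $(C/R+o(1))|F|$.

\medskip\noindent\emph{Step 4: counting the possible marks.} Condition on the unmarked configuration $\omega'$. The function $H^0$ belongs to a family $\mathcal H$, determined by $\omega'$, with one member for each of the $|M|^{|\omega'|}$ ways to mark $\omega'$. Every member is bounded by $R$, and $\omega''$ is still Poisson. Put $\alpha=\sqrt\eps/R$. Using \eqref{eq:laplace} and the inequality $e^y-1-y\le y^2$ for $|y|\le1$, we get
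\[
\log\E\big[e^{\alpha I(f)}\,\big|\,\omega'\big]\le\eps\mu(X_s)\qquad(f\in\mathcal H).
\]
Since $e^{\alpha I(H^0)}\le\sum_{f\in\mathcal H}e^{\alpha I(f)}$, Jensen's inequality yields
\begin{equation}\label{eq:max}
\E I(H^0)\le\frac R{\sqrt\eps}\big(\E|\omega'|\log|M|+\eps\mu(X_s)\big).
\end{equation}
Now $\E|\omega'|\le\frac\eps2\mu(X_s)+\frac12\mu(X_{s/\eps})$, and the integral of this bound over $s$ is $\eps|F|$. So the right side of \eqref{eq:max} has integral at most $R\sqrt\eps(1+\log|M|)|F|$.

Combine \eqref{eq:signal}--\eqref{eq:max}, divide by $|F|$, and let $n\to\infty$. We obtain
\[
\frac12\int|\Delta|\,W^k\,d\lambda^{k+1}\le R\sqrt\eps\,(1+\log|M|)+\frac CR .
\]
Let $\eps\to0$, and then $R\to\infty$.
\end{proof}

\begin{corollary}\label{cor:cox}
If $G$ has a normal F{\o}lner sequence and $T$ has no isometric factor, then every invariant marking is Cox.
\end{corollary}

\begin{proof}
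By Proposition \ref{prop:main} and Lemma \ref{lem:W}(ii), every invariant marking with finitely many marks is consistent. For a general $M$, apply this to a refining sequence of finite partitions that generates its $\sigma$-algebra. Lemma \ref{lem:cox} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
First let $T$ be invertible. A locally compact group with a dense cyclic subgroup is either compact or the discrete group $\Z$ \cite[Theorem 9.1]{HR}. By Proposition \ref{prop:iso}, an isometric factor would thus be a translation of $\Z$, and the preimage of a point would be a wandering set. So there is no isometric factor, and Corollary \ref{cor:cox} applies. (With Corollary \ref{cor:abc}, this also recovers Meyerovitch's theorem that $T\times T_*$ is ergodic.)

For noninvertible $T$, consider its natural extension $\tilde T$ on the space of sequences $(x_j)_{j\le0}$ with $Tx_{j-1}=x_j$. It is conservative and ergodic \cite[Section 3.1]{Aa}. An invariant marking $\xi$ extends to a stationary sequence $(\xi_j)_{j\in\Z}$ with $\xi_{j+1}=(T\times\mathrm{id})\xi_j$. The underlying Poisson processes are simple, so $T$ maps the points of $\xi_j$ bijectively onto those of $\xi_{j+1}$. The backward trajectories of the points of $\xi_0$, with their marks, therefore form a $\tilde T$-invariant marked process. Its underlying process is Poisson on the $\sigma$-algebra generated by each coordinate $x_j$. These $\sigma$-algebras increase to the full one, so it is Poisson. By the invertible case the lifted marking is Cox. Its projection $\xi$ is then Cox too, directed by the conditional expectation of the lifted kernel given $x_0$.

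Part (i) follows from Lemma \ref{lem:cox}. In an independent thinning, neither process is a function of the other.

For (ii), let $\xi$ be an ergodic invariant marking. By the uniqueness in Lemma \ref{lem:cox}, the law of $p$ is invariant and ergodic under the map $(Sp)_x=p_{T^{-1}x}$. Suppose that $1$ is the only $L^\infty$-eigenvalue of $T$. Keane's ergodic multiplier theorem \cite[Section 2.7]{Aa} then says that the product of $T$ with any ergodic probability preserving transformation is ergodic. The function $(x,p)\mapsto p_x$ is invariant under $T\times S$, so it is constant. Thus the marks are i.i.d.\ and independent of $\omega$.

Conversely, suppose that $f\circ T=\zeta f$ with $|f|=1$ and $\zeta\ne1$. Let $u$ be independent of $\omega$ and Haar distributed on the closed subgroup of the circle generated by $\zeta$. Give $x$ the mark $uf(x)$. This marking is a factor of the product of an ergodic rotation with the weakly mixing map $T_*$. It is therefore invariant and ergodic. Its directing kernel $p_x=\delta_{uf(x)}$ is not constant in $x$, so the marks are not i.i.d.\ and independent of $\omega$.
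\end{proof}

\section{Rigidity of invariant thinnings}\label{sec:thin}

We start with the easy half of Theorem \ref{thm:amen}, which holds for every countable group. It uses a coupling of Poisson processes on a set of finite measure; such couplings are studied in \cite{AHS}.

\begin{prop}\label{prop:converse}
If $T$ has an isometric factor, then there is an invariant Poisson thinning that is not independent.
\end{prop}

\begin{proof}
In the notation of \eqref{eq:v}, choose $\delta$ with $v(2\delta)<\infty$ and put $v=v(\delta)$. Take a Poisson process $\omega_0$ independent of $\omega$. Select the points of $\omega_0$ that have no other point of $\omega_0$ at distance less than $2\delta$. The $\delta$-balls around them form a nonempty invariant random family of disjoint sets of measure $v$.

Choose $\theta\in(0,1)$ with $\theta e^{(1-\theta)v}\le1$. If one of these balls contains $n\ge1$ points of $\omega$, keep all of them with probability $\theta^ne^{(1-\theta)v}$, and otherwise delete all of them. Outside the balls, keep each point with probability $\theta$. Make all these choices independently.

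A ball retains exactly $n\ge1$ points with probability $e^{-\theta v}(\theta v)^n/n!$, and the retained points are independent and uniform. So, given $\omega_0$, the retained process $\eta$ is Poisson of intensity $\theta\mu$. The pairs $(x,z)\in\eta\times(\omega\setminus\eta)$ have intensity
\[
\theta(1-\theta)\,\mathbb P(x\text{ and }z\text{ do not lie in the same ball})\,d\mu^2 .
\]
This differs from $\theta(1-\theta)\mu^2$, so the thinning is not independent.
\end{proof}

For a general amenable group, $W^k$ may vanish on a set of positive measure. We therefore order the points by their occupation times and reveal their marks in that order. Invariant random orders play a similar role in the entropy theory of amenable groups \cite{Ki}.

A \emph{ranking} is a probability measure $r=d\lambda(x)\,r_x(dt)$ on $X\times[0,1]$ whose second marginal is Lebesgue measure. We use it to give points $x$ independent ranks with laws $r_x$. For almost every pair of points, the ranks are almost surely distinct. Let $w_r^k(\bx,z)$ be the probability that $z$ has a lower rank than all of $x_1,\dots,x_k$.

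For $h\in G$, the function
\[
\tau_{h,r}(t)=\int\phi(hx)\,r_x([0,t])\,d\mu(x)
\]
is an increasing homeomorphism of $[0,1]$. Define the ranking $hr$ by letting $(hr)_{hx}$ be the image of $r_x$ under $\tau_{h,r}$. This is an action of $G$ on rankings. It transports the random order and restores the Lebesgue marginal.

\begin{lemma}\label{lem:rank}
If $G$ is amenable, there is a $G$-invariant probability measure $\Lambda$ on rankings such that $\int w_r^k\,d\Lambda(r)\le W^k$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Identify $X$ with a Borel subset of a compact metric space. The rankings then form a compact metrizable space in the weak topology. Because the marginals are fixed, approximation in $L^1$ shows that $r\mapsto\int f(x)\psi(t)\,dr$ is continuous for all $f\in L^1(\lambda)$ and all bounded measurable $\psi$. The same holds for the powers $r^{\otimes(k+1)}$. Thus $r\mapsto w_r^k$ is weak-$*$ continuous. Also $\tau_{h,r}$ depends continuously on $r$, pointwise and hence uniformly. It follows that the action on rankings is continuous.

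For a positive function $v$ on $X$, let $r^v_x$ be the uniform distribution on the possibly degenerate interval $[\lambda\{v<v(x)\},\lambda\{v\le v(x)\}]$. This defines a ranking $r^v$, and
\[
hr^v=r^{v\circ h^{-1}},\qquad w^k_{r^v}(\bx,z)\le1_{\{v(z)\le\min_iv(x_i)\}} .
\]
Let $\Lambda_n$ be the law of $r^{V_n\circ g^{-1}}$ for $g$ uniform in $F_n$. Then $\int w_r^k\,d\Lambda_n\le W_n^k$. Any limit point $\Lambda$ of $(\Lambda_n)$ satisfies the required inequalities, and it is invariant by the F{\o}lner property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amen}]
In view of Proposition \ref{prop:converse}, we may assume that there is no isometric factor. Let $\eta\subset\omega$ be an invariant Poisson thinning. By Proposition \ref{prop:main} and Lemma \ref{lem:rank}, $\Lambda$-almost every $r$ satisfies
\begin{equation}\label{eq:good}
\Delta\,w_r^k=0\qquad\text{for all }k\ge1\text{ and }\bm\in\{0,1\}^k .
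\end{equation}
Fix such an $r$. Give the points of $\omega$ independent ranks with laws $r_x$, conditionally independent of the marks. The ranked processes $\hat\omega$ and $\hat\eta$ are Poisson on $\hat X=X\times[0,1]$, with intensities $\hat\mu=d\mu(x)\,r_x(dt)$ and $\theta\hat\mu$. Let $(\Omega,\mathbb P)$ be the canonical space of the ranked marked process. Let $\mathcal F_t$ be the $\sigma$-algebra generated by the marked points of rank greater than $t$.

\medskip\noindent\emph{Step 1: the conditional bias of a mark.} Consider the sets
\begin{equation}\label{eq:pred}
D\times E,\qquad\text{where }D\subset X\times[0,t),\quad\hat\mu(D)<\infty,\quad E\in\mathcal F_t,\quad 0<t\le1 .
\end{equation}
We claim that
\begin{equation}\label{eq:campbell}
\E\big[|\hat\omega\cap D|\,1_E\big]=\hat\mu(D)\,\mathbb P(E).
\end{equation}
As functions of $E$, the two sides are finite measures on the marked configurations of rank greater than $t$, and they have the same total mass. The difference of their $k$th factorial moment measures, at the marks $\bm$, has density $\int_D\Delta(\bx,z)\,d\hat\mu(z,t')$ with respect to $\hat\mu^k$. This vanishes by \eqref{eq:good}, because $z$ has the lowest rank. The counts have exponential moments under both measures, so the claim follows.

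The sets \eqref{eq:pred} are closed under intersection. They generate a countably generated $\sigma$-algebra $\mathcal P$ on $\hat X\times\Omega$, the predictable $\sigma$-algebra for decreasing ranks. By \eqref{eq:campbell}, the measure $Q\mapsto\E\sum_{\hat z\in\hat\omega}1_Q(\hat z,\cdot)$ equals $\hat\mu\times\mathbb P$ on $\mathcal P$. The corresponding measure for $\hat\eta$ is dominated by it, so it has a $\mathcal P$-measurable density $\theta+\rho$ with $|\rho|\le1$. We write $\rho_{\hat x}=\rho(\hat x,\cdot)$. If $\hat x=(x,t)$, then $\rho_{\hat x}$ is $\mathcal F_t$-measurable.

\medskip\noindent\emph{Step 2: a Bessel inequality.} Let $f$ be bounded and $\mathcal F_t$-measurable. Let $h$ be bounded and supported on a subset of $X\times[0,t)$ of finite $\hat\mu$-measure. Writing $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb P)$, we have
\[
\int h(\hat z)\langle\rho_{\hat z},f\rangle\,d\hat\mu(\hat z)=\E\Big[f\Big(\sum_{\hat z\in\hat\eta}h(\hat z)-\theta\sum_{\hat z\in\hat\omega}h(\hat z)\Big)\Big]\le2\|f\|_2\|h\|_2 .
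\]
The inequality holds because the two sums are Poisson integrals whose means cancel. Take the supremum over $h$, and then take $f=\rho_{(x,t)}$. This gives
\begin{equation}\label{eq:bessel}
\int_{X\times[0,t)}\langle\rho_{(x,t)},\rho_{\hat z}\rangle^2\,d\hat\mu(\hat z)\le4 .
\end{equation}

\medskip\noindent\emph{Step 3: the bias vanishes.} Since $\mathcal P$ is countably generated, the densities $\rho=\rho^r$ can be chosen jointly measurable in $r$. Define
\[
\kappa^r(x,z)=\iint_{t'<t}\langle\rho^r_{(x,t)},\rho^r_{(z,t')}\rangle^2\,r_x(dt)\,r_z(dt'),\qquad\kappa=\int\kappa^r\,d\Lambda(r).
\]
For $g\in G$, the map $(x,t)\mapsto(gx,\tau_{g,r}(t))$ preserves the order of ranks. As the thinning is invariant, it carries the ranked marked process for $r$ to the one for $gr$. Hence $\kappa^{gr}(gx,gz)=\kappa^r(x,z)$, and $\kappa$ is an invariant kernel.

By \eqref{eq:bessel}, $\Out(\kappa)\le4$. Also $\kappa^r\le w_r^1$, so $\kappa\le W^1$. Lemma \ref{lem:W}(i) now gives $\kappa^2\le\kappa W^1=0$.

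Fix $r$ satisfying \eqref{eq:good} and $\kappa^r=0$. Ranks are almost surely distinct and the inner product is symmetric, so $\langle\rho_{\hat x},\rho_{\hat z}\rangle=0$ for $\hat\mu^2$-almost every pair. Therefore $\|\int_D\rho_{\hat x}\,d\hat\mu(\hat x)\|_2^2=0$ whenever $\hat\mu(D)<\infty$. Thus $\rho=0$.

\medskip\noindent\emph{Step 4: conclusion.} We have shown that $\E[|\hat\eta\cap D|1_E]=\theta\hat\mu(D)\mathbb P(E)$ for all sets \eqref{eq:pred}. Let $\nu$ be the Bernoulli law with parameter $\theta$. Comparing factorial moments in this identity and in \eqref{eq:campbell}, for rational $t$, gives
\[
q_{k+1}(\bx,z;\cdot)=q_k(\bx;\cdot)\otimes\nu\qquad\text{almost everywhere on }\{w_r^k>0\}.
\]
In almost every $(k+1)$-tuple, some point has positive probability of having the lowest rank. Since $q_1=\nu$ and $q_{k+1}$ is symmetric, induction gives $q_k=\nu^{\otimes k}$ for all $k$. So the thinning is independent.
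\end{proof}

\section{Allocation and matching}\label{sec:alloc}

Following \cite{Mey}, an \emph{equivariant Poisson allocation} assigns to each $x\in\omega$ a nonnegative function $\Upsilon_{x,\omega}\in L^1(\mu)$, measurably and equivariantly, so that $\sum_{x\in\omega}\Upsilon_{x,\omega}=1$. An \emph{invariant random Poisson matching} is a random bijection between two independent Poisson processes of intensity $\mu$, such that the law of the set of matched pairs is invariant.

\begin{prop}\label{prop:alloc}
For any countable group, if the Poisson product is ergodic, then neither of these exists. If $G$ is abelian and $T$ has an isometric factor, then both exist.
\end{prop}

\begin{proof}
Given an allocation, put $\kappa(y,x)=\E\,\Upsilon_{x,\omega\cup\{x\}}(y)$. This kernel is invariant, and $\Out(\kappa)=1$ by the Mecke equation. Given a matching, the intensity measure of the matched pairs is invariant, is dominated by $\mu^2$, and has first marginal $\mu$. Its density is an invariant kernel with $\Out(\kappa)=1$. In both cases the Poisson product is not ergodic, by Proposition \ref{prop:kernel}.

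Now suppose that $G$ is abelian and that there is an isometric factor. By Proposition \ref{prop:iso} it is a second countable locally compact abelian group. It therefore has a compatible invariant metric with compact closed balls \cite{St}. Pull this metric back to $X$, so that every ball has finite measure.

For the allocation, divide each $y\in X$ equally among the finitely many points of $\omega$ nearest to it. The kernel above has $\In(\kappa)\le2$ by Corollary \ref{cor:abc}. So the cells are almost surely integrable.

For the matching, we use a standard greedy procedure. Give each point a countable family of i.i.d.\ uniform labels. At stage $N=1,2,\dots$, perform infinitely many rounds, each with fresh labels. Call a pair \emph{available} if its points belong to different processes, are still unmatched, and are at distance less than $N$. In each round, match every available pair whose label sum exceeds that of all other available pairs sharing a point with it.

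Each pair has finitely many competitors. As long as it is available, its conditional probability of being matched in a round is bounded below. Hence no available pair survives stage $N$. After all stages, one of the two processes is therefore completely matched. The two events that a specified process is completely matched are invariant, and they have equal probability by symmetry. The labelled system is an ergodic Poisson suspension, so both events have probability one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Lemma \ref{lem:normal} provides a normal F{\o}lner sequence. Corollary \ref{cor:abc} shows that (a), (b) and (c) are equivalent, and Corollary \ref{cor:cox} shows that (a) implies (d). If (a) fails, the thinning of Proposition \ref{prop:converse} is not Cox by Lemma \ref{lem:cox}, so (d) fails. The assertions about (e) and (f) follow from Proposition \ref{prop:alloc}.
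\end{proof}

\section{Actions of other groups}\label{sec:ex}

\subsection{A free group}

\begin{prop}
The free group on three generators has an ergodic infinite measure preserving action whose Poisson product is ergodic, and which has an invariant Poisson thinning that is not independent.
\end{prop}

\begin{proof}
Let $X$ be the space of oriented bi-infinite geodesics in the $6$-regular Cayley tree, each carrying a label $\pm1$ at each of its vertices. We call these \emph{lines}. Let $C_v$ be the set of lines through the vertex $v$. Read from $v$, such a line is a bi-infinite reduced word with labels. Give $C_v$ the law of the stationary nonbacktracking walk with independent fair labels. By shift invariance these laws agree on the overlaps, so they define an invariant nonatomic measure $\mu$. The action is ergodic because the shift is ergodic. Also $\mu(C_v)=1$, while $\mu(C_v\cap C_{v'})\to0$ as the distance between $v$ and $v'$ grows. Hence $\mu(X)=\infty$, and $\langle f\circ g,f\rangle\to0$ as $g\to\infty$ for every $f\in L^2(\mu)$.

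Ergodicity of the Poisson product follows from mixing and recurrence, as in \cite{Mel}. Indeed, suppose that $\kappa$ is an invariant kernel with $\Out(\kappa)=1$, and put $f_x=\kappa(x,\cdot)^{1/2}$. Choose a set $A$ of positive measure on which $\|f_x-f_y\|_2<1$. The action is ergodic and $\mu$ is nonatomic, so almost every $x\in A$ has $gx\in A$ for infinitely many $g$. For these $g$ we have $\langle f_x\circ g^{-1},f_x\rangle>1/2$, which is impossible. Now apply Proposition \ref{prop:kernel}.

Call $v$ a \emph{junction} if exactly three lines of $\omega$ pass through it and no two of them share an edge at $v$. Let $\epsilon_v$ be the product of their three labels at $v$. We use marks in $\{\pm1\}$, and put
\[
\psi(a,b,c)=\tfrac16(ab+bc+ca-3abc).
\]
This function is symmetric, $|\psi|\le1$, and $\psi(1,1,1)=0$. For independent fair marks, it has conditional mean zero given any one argument. Write $\psi_v$ for its value on the three marks at a junction $v$.

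Given $\omega$ and a finite subtree $D$, let the marks of the lines meeting $D$ have density
\begin{equation}\label{eq:density}
\prod_{v\in D\text{ a junction}}(1+\epsilon_v\psi_v)
\end{equation}
with respect to independent fair marks. If we add a new leaf $v$ to $D$ and $v$ is a junction, then at most one of its three lines meets $D$. Averaging over the marks of the new lines therefore removes the new factor. So these are compatible probability distributions, and they define an invariant marking. It is not the independent marking, because junctions occur with positive probability.

Let $\eta$ consist of the lines marked $+1$. Under the independent marking, condition on $\eta$ and on the other lines with their labels erased. At a junction with all three lines in $\eta$, the factor in \eqref{eq:density} is $1$. At every other junction, $\epsilon_v$ involves an erased label at $v$. These signs are therefore conditionally independent and fair, and \eqref{eq:density} has conditional expectation $1$. Thus $\eta$ has the same law as under the independent marking: it is Poisson of intensity $\mu/2$.
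\end{proof}

\subsection{An amenable group}
Let $\Gamma$ be the group of bijections of $\R$ that permute finitely many half-open dyadic intervals of a common length by translations and fix all other points. It is countable and locally finite. Hence $G=(\bigoplus_\Z\Gamma)\rtimes\Z$ is amenable.

\begin{prop}
The group $G$ has an ergodic infinite measure preserving action with no isometric factor whose Poisson product is not ergodic. It has another whose Poisson product is ergodic and which has an invariant marking that is not Cox.
\end{prop}

\begin{proof}
Let $S$ be $[0,1)$ or $[0,\infty)$, and let $\mathcal U$ be its $\Gamma$-orbit. A \emph{block} of level $n\in\Z$ is a pair $B=(n,(u_j)_{j<n})$, where $u_j\in\mathcal U$ and $u_j=S$ for all but finitely many $j$. Its \emph{parent} is $B^-=(n-1,(u_j)_{j<n-1})$. Let $X=\{\text{blocks}\}\times\R$, with the product of counting measure and Lebesgue measure.

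An element $(\gamma_j)\in\bigoplus_\Z\Gamma$ sends each $u_j$ to $\gamma_ju_j$, and acts by $\gamma_n$ on the real coordinate at level $n$. The generator of $\Z$ shifts the level and all indices. The action is transitive on blocks, and $\Gamma$ is ergodic on $\R$, so the action is ergodic. The sets $S_B=\{B^-\}\times u_{n-1}$ satisfy $gS_B=S_{gB}$.

Let $\kappa$ be an invariant kernel with $\Out(\kappa)<\infty$. Consider $\kappa((B,t),(B',t'))$, where $B=(n,(u_j))$ and $B'$ has level $n'$.
\begin{itemize}
\item If $n'>n$, the $n'$th copy of $\Gamma$ fixes $(B,t)$ and acts ergodically on $t'$. So $\kappa$ does not depend on $t'$, and it vanishes.
\item If $n'=n$, the $n$th copy acts diagonally on $(t,t')$. This action is ergodic, since it is transitive on the off-diagonal dyadic squares of each size. Again $\kappa$ vanishes.
\item If $n'<n$, the stabilizer of $u_{n'}$ in the $n'$th copy fixes $(B,t)$, and it acts ergodically on $u_{n'}$ and on its complement. If $S=[0,\infty)$, both sets have infinite measure, so $\kappa$ vanishes.
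\end{itemize}

Take $S=[0,1)$. Then $\kappa((B,t),\cdot)=1_{S_B}$ is a finite invariant kernel, so the Poisson product is not ergodic. A kernel with both masses finite vanishes by the first two cases, applied to it and to its transpose. So there is no isometric factor.

Now take $S=[0,\infty)$. There is no finite invariant kernel, so the Poisson product is ergodic. Choose independent fair signs $\sigma_B$, independent of $\omega$. Give every point in the block $B$ the mark
\[
c(B)=\sigma_{B^-}\,(-1)^{|\omega\cap(\{B^-\}\times(u_{n-1}\triangle S))|} .
\]
This is well defined because $u_{n-1}\triangle S$ is bounded. Given $\omega$, the families of signs belonging to different parents are independent. Each family is uniform on the two solutions of
\[
c(B)c(B')=(-1)^{|\omega\cap(S_B\triangle S_{B'})|}\qquad\text{for all children }B,B'\text{ of that parent}.
\]
This description is equivariant, so the marking is invariant.

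In a Cox marking, the conditional expectation given $\omega$ of the product of two marks depends only on the two points. Here, for points in distinct blocks with the same parent, it is a nonconstant function of the configuration in the parent. So the marking is not Cox.
\end{proof}

Two questions remain open here. We have not determined the exact class of groups for which conditions (a)--(d) of Theorem \ref{thm:nil} are equivalent; in particular, we do not know whether it contains all groups of subexponential growth. Also, the Poisson thinnings and matchings that we construct from an isometric factor use extra randomness, and we have not characterized the actions for which they can be made deterministic.

\end{document}
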